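\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\CDM}{\mathsf{CD}\text{-}\mathsf{M}}
\newcommand{\LwCA}{\mathsf{L_{\omega_1,\omega}}\text{-}\mathsf{CA}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\M}{\mathcal M}
\newcommand{\sub}{\subseteq_\beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Measurability of completely determined Borel sets]{A short analysis of measurability for completely determined Borel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
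Let $\CDM$ be the assertion that all completely determined Borel sets are measurable. We give a short proof of the following results of Westrick.
\begin{enumerate}
\item The theory $\WWKL+\CDM$ is strictly weaker than $\ATR$.
\item Each of its $\omega$-models is closed under hyperarithmetic reduction and contains a $\Delta^1_1$-random relative to each of its members.
\end{enumerate}
The proof uses no $L^1$ theory, no $\Pi^1_1$-randomness and no decorated trees. Both parts of (2) come from a single jump hierarchy, which is switched off as soon as a given real fails to be random relative to it.
\end{abstract}

\maketitle

\section{Introduction}

In second-order arithmetic, membership of a real in a Borel set is witnessed by an evaluation map on the tree that codes the set. The assertion that such maps always exist is already as strong as $\ATR$ \cite{DFSW}. Astor, Dzhafarov, Montalb\'an, Solomon and Westrick \cite{ADMSW} therefore singled out the \emph{completely determined} codes, for which every real has an evaluation map, and they showed that the Baire property for these codes is strictly weaker than $\ATR$. Westrick \cite{Wes} went on to study the corresponding principle for measure, $\CDM$. She observed that it holds trivially when $\WWKL$ fails, and proved the following.

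\begin{theorem}[{\cite[Theorem 1.2]{Wes}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\ATR$ proves $\WWKL+\CDM$, but fails in some $\omega$-model of $\WWKL+\CDM$.
\item Every $\omega$-model of $\WWKL+\CDM$ is closed under hyperarithmetic reduction.
\item If $\M$ is an $\omega$-model of $\WWKL+\CDM$ and $Z\in\M$, then $\M$ contains a $\Delta^1_1(Z)$-random real.
\end{enumerate}
\end{theorem}

We give a simpler proof of this theorem. The only earlier proof we know is the one in \cite{Wes}, and we depart from it in two places.

For (1), Westrick assigns an $L^1$ function to each node of a code by sampling the columns of a $\Pi^1_1$-random. She then checks by transfinite induction that these functions fit together, using a law of large numbers and effective theorems on pointwise convergence. We look only at the root. The reals that hyperarithmetically evaluate the root to $0$, and those that evaluate it to $1$, form two $\Pi^1_1$ sets. We build the model so that their union has measure $1$. Closed subsets of the two sets then witness measurability.

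For (3), Westrick uses the method of decorating trees, which was introduced in \cite{ADMSW} and streamlined in \cite{TWW}. Auxiliary ranked codes are grafted recursively onto every node of an ill-founded tree, and the analysis of the result is imported from \cite{ADMSW}. We use instead the recursion
\[
\text{``take another jump, provided $X$ is random relative to what has been built.''}
\]
If $X$ is not $\Delta^1_1$-random, this recursion produces nothing after some well-founded stage, so it has an obvious solution even along an ill-founded order. Unfolding it gives the Borel codes we need. The same argument, run along a true well-order, proves (2).

Several ideas are retained from earlier work. From \cite{Wes} we take the plan of building the model out of random reals, the observation that a witness available to a positive-measure set of oracles is already hyperarithmetic, and the placement of countably many codes in disjoint cylinders. The idea that a failure of genericity or randomness at a well-founded level should trivialize all higher levels is the one behind the decorations of \cite{ADMSW,Wes}. Unfolding a transfinite recursion into a tree is a standard device in reversals to $\ATR$; compare \cite{DFSW} and \cite[Section V.8]{Sim}. No result of \cite{Wes}, \cite{ADMSW} or \cite{TWW} is used in the proof. The outside input is textbook material, which is listed in the next section.

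\section{Notation and Preliminaries}

Our references are \cite{Sim} for reverse mathematics and \cite{Sac90} for hyperarithmetic theory. An $\omega$-model is always a model of $\RCA$, and is identified with its collection of sets. We write $\HYP(Z)$ for the collection of $\Delta^1_1(Z)$ reals, $\lambda$ for the empty string, and $\mu$ for the fair-coin measure on $2^\omega$.

A \emph{labeled tree} is a tree $T\subseteq\omega^{<\omega}$ with a clopen subset of $2^\omega$ attached to each leaf, and with every other node marked as a union or an intersection. An \emph{evaluation map} for $X\in2^\omega$ in $T$ is a function $f\colon T\to\{0,1\}$ such that
\begin{itemize}
\item at a leaf, $f$ is $1$ exactly when $X$ lies in the attached set;
\item at a union (intersection) node, $f$ is the maximum (minimum) of its values at the children.
\end{itemize}
This is an arithmetic condition, and it makes sense for ill-founded $T$.

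A \emph{Borel code} is a labeled tree with no infinite path. Inside a model, this means no path in the model. We write $X\in|T|$ if $X$ has an evaluation map $f$ with $f(\lambda)=1$. The code $T$ is \emph{completely determined} if every $X$ has an evaluation map. Evaluation maps in a Borel code are unique, provably in $\RCA$: two maps that differ at a node differ at one of its children, so together they compute a path.

A \emph{formula of $L_{\omega_1,\omega}$} can be viewed as a Borel code whose leaves all carry $2^\omega$ (true) or $\emptyset$ (false). The principle $\LwCA$ says that for each sequence of completely determined formulas, the set of indices of the true ones exists.

An open set $U$ is coded by an enumeration of cylinders, and $\mu(U)$ is the supremum of the measures of the finite subunions. Thus $\mu(U)>q$ is a $\Sigma^0_1$ statement. A $G_\delta$ set $\bigcap_kG_k$ is \emph{rapidly null} if $\mu(G_k)<2^{-k}$ for all $k$. We use $\WWKL$ in the following form \cite{YS}: an open set that contains every real has measure $1$.

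By \emph{$Y$-random} we mean Martin-L\"of random relative to $Y$. This relation is arithmetic, and it persists when $Y$ is replaced by a set computable from $Y$. The reals that are not $Y$-random form a rapidly null set with a $Y$-computable code. Hence an $\omega$-model of $\WWKL$ contains a $Y$-random for each of its members $Y$. A real is \emph{$\Delta^1_1(Z)$-random} if it lies in no null $\Delta^1_1(Z)$ set.

Given a linear order $L$ on a subset of $\omega$, a set $Y\subseteq L\times\omega$ and $a\in L$, put
\[
Y_a=\{n:(a,n)\in Y\},\qquad Y_{<a}=\{(b,n)\in Y:b<_La\}.
\]
The \emph{jump hierarchy over $Z$} on a well-order is the set $H$ with $H_a=(Z\oplus H_{<a})'$ for all $a$.

We need the following classical results. All but the last can be found in \cite[Chapters I--IV]{Sac90}.

\begin{theorem}[Kleene, Spector]\label{thm:kleene}
\leavevmode
\begin{enumerate}
\item The $\Pi^1_1(Z)$ predicates are closed under the quantifiers $\exists Y\in\HYP(Z)$ and $\exists Y\in\HYP(Z\oplus X)$, where $X$ is a free variable.
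\item Every $\Delta^1_1(Z)$ subset of $2^\omega$ has a well-founded Borel code in $\HYP(Z)$.
\item The jump hierarchy over $Z$ on a $Z$-computable well-order is in $\HYP(Z)$. Conversely, for each $Y\in\HYP(Z)$ there is $\alpha<\omega_1^Z$ such that $Y\le_TZ\oplus H$ whenever $H$ is such a hierarchy of length at least $\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kreisel]\label{thm:kreisel}
If $Q$ is $\Pi^1_1(Z)$ and $\forall k\,\exists Y\in\HYP(Z)\,Q(k,Y)$, then there is a sequence $\langle Y^k\rangle\in\HYP(Z)$ with $\forall k\,Q(k,Y^k)$.
\end{theorem}

\begin{theorem}[\cite{Har}]\label{thm:harrison}
If a $Z$-computable linear order is ill-founded but has no descending sequence in $\HYP(Z)$, then its well-founded part has order type $\omega_1^Z$.
\end{theorem}

\begin{theorem}[\cite{Sac69}]\label{thm:sacks}
For each $Z$, almost every $X$ satisfies $\omega_1^{Z\oplus X}=\omega_1^Z$.
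\end{theorem}

\begin{theorem}[{\cite[Proposition V.2.6]{Sim}}]\label{thm:hyp}
$\ATR$ fails in $\HYP$.
\end{theorem}

\section{Regularity approximations}

We work throughout with the notion of measurability by which $\CDM$ is defined in \cite[Section 4]{Wes}.

\begin{definition}
A \emph{regularity approximation} to $B\subseteq2^\omega$ is a pair of $G_\delta$ sets $A=\bigcap_kA_k$ and $C=\bigcap_kC_k$ such that $A^c\subseteq B\subseteq C$ and $\mu(A_k\cap C_k)<2^{-k}$ for all $k$. The principle $\CDM$ says that $|T|$ has a regularity approximation whenever $T$ is a completely determined Borel code.
\end{definition}

The measurability of Borel sets in $\ATR$ is due to Yu \cite{Yu}. We include the usual argument.

\begin{proposition}\label{prop:atr}
$\ATR$ proves $\CDM$. Moreover, if $T$ is a truly well-founded code, then $|T|$ has a regularity approximation in $\HYP(T)$.
\end{proposition}
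\begin{proof}
We define open sets $A^\sigma_k$ and $C^\sigma_k$ by arithmetic transfinite recursion on $\sigma\in T$. At a leaf carrying $K$, let $A^\sigma_k=K^c$ and $C^\sigma_k=K$. At a union node, with $n$ ranging over the indices of the children, let
\[
C^\sigma_k=\bigcup_nC^{\sigma n}_{k+n+2},\qquad A^\sigma_k=\bigcap_{n<N}A^{\sigma n}_{k+n+2}.
\]
Here $N$ is least such that $D=\bigcup_{n<N}C^{\sigma n}_{k+n+2}$ satisfies $\mu(C^\sigma_k)-\mu(D)<2^{-k-1}$. At an intersection node, exchange the roles of $A$ and $C$.

Arithmetic transfinite induction gives $\mu(A^\sigma_k\cap C^\sigma_k)<2^{-k}$, since at a union node
\[
\mu(A^\sigma_k\cap C^\sigma_k)\le\mu(C^\sigma_k)-\mu(D)+\mu(A^\sigma_k\cap D)<2^{-k-1}+\sum_n2^{-k-n-2}\le2^{-k}.
\]
Now fix $X$ and an evaluation map $f$ for $X$. A second induction shows that $X\in\bigcap_kC^\sigma_k$ if $f(\sigma)=1$, and that $X\in\bigcap_kA^\sigma_k$ if $f(\sigma)=0$. So the sets at the root form a regularity approximation. If $T$ is truly well-founded, the whole array is the unique solution of a condition arithmetic in $T$, so it is $\Delta^1_1(T)$.
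\end{proof}

Two well-known consequences follow.

\begin{corollary}\label{cor:random}
A real that is $Y$-random for all $Y\in\HYP(Z)$ is $\Delta^1_1(Z)$-random.
\end{corollary}
\begin{proof}
A null $\Delta^1_1(Z)$ set $B$ has a regularity approximation $(A,C)\in\HYP(Z)$. Since $C_k\subseteq B\cup(A_k\cap C_k)$, the sequence $\langle C_k\rangle$ is a Martin-L\"of test relative to its own code, and it covers $B$.
\end{proof}

\begin{corollary}[Sacks \cite{Sac69}, Tanaka \cite{Tan}]\label{cor:closed}
If $P\subseteq2^\omega$ is $\Pi^1_1(Z)$ and $\varepsilon>0$, then there is a closed set $F\subseteq P$, coded in $\HYP(Z)$, with $\mu(P\setminus F)<\varepsilon$.
\end{corollary}
\begin{proof}
Take trees $S^X$, uniformly computable in $Z\oplus X$, such that $X\in P$ exactly when $S^X$ is well-founded. For $\alpha<\omega_1^Z$, the set $B_\alpha$ of those $X$ for which $S^X$ is well-founded of rank less than $\alpha$ is $\Delta^1_1(Z)$. By Theorem \ref{thm:sacks}, these sets exhaust $P$ up to a null set. Choose $\alpha$ with $\mu(P\setminus B_\alpha)<\varepsilon/2$, and a regularity approximation $(A,C)\in\HYP(Z)$ to $B_\alpha$. Let $F=A_k^c$, where $2^{-k}<\varepsilon/2$.
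\end{proof}

All our lower bounds on $\CDM$ come from the next lemma, which adapts the proof of $\LwCA$ in \cite[Section 4]{Wes}. Call a set \emph{full} if it contains every real outside some rapidly null $G_\delta$ set.

\begin{lemma}[$\WWKL+\CDM$]\label{lem:01}
Let $\langle T_n\rangle$ be a sequence of completely determined Borel codes such that each $|T_n|$ is empty or full. Then $\{n:|T_n|\text{ is full}\}$ exists.
\end{lemma}
\begin{proof}
In $T_n$, replace each leaf label $K$ by $\{0^n1X:X\in K\}$. Let $T$ be the Borel code with a union at the root and these trees below it. To evaluate $0^n1X$ in $T$, use an evaluation map for $X$ on the $n$th subtree, use $0$ on the other subtrees, and give the root the value of its $n$th child. To evaluate $0^\omega$, use $0$ everywhere. Thus $T$ is completely determined, and $0^n1X\in|T|$ exactly when $X\in|T_n|$.

Take a regularity approximation $(A,C)$ to $|T|$ and put
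\[
U_n=\{X:0^n1X\in A_{n+2}\},\qquad V_n=\{X:0^n1X\in C_{n+2}\}.
\]
If $|T_n|$ is empty, then $U_n$ contains every real, so $\mu(U_n)>3/4$ by $\WWKL$. If $|T_n|$ is full, then $V_n$ and some open set of measure less than $1/8$ together contain every real, so $\mu(V_n)>3/4$. The two inequalities cannot both hold, because $\mu(U_n\cap V_n)<2^{n+1}2^{-n-2}=1/2$. Both are $\Sigma^0_1$, so $\Delta^0_1$ comprehension gives the required set.
\end{proof}

\begin{corollary}\label{cor:aca}
$\WWKL+\CDM$ proves $\LwCA$ and $\ACA$.
\end{corollary}
\begin{proof}
A completely determined formula codes either $\emptyset$ or $2^\omega$, so the lemma gives $\LwCA$. The statement $n\in Z'$ is a disjunction of truth values computable from $Z$. This formula is completely determined, since an evaluation map consists of those values and one more bit. Hence $Z'$ exists.
\end{proof}

\section{A model of $\CDM$ in which $\ATR$ fails}

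For $\omega$-models $\M\subseteq\mathcal N$, write $\M\sub\mathcal N$ if every arithmetic formula $\varphi(Y)$ with parameters in $\M$ that has a solution in $\mathcal N$ has one in $\M$. In this section, ``almost every'' refers to all reals, not just those of a model.

\begin{lemma}\label{lem:beta}
For each $Z$, almost every $X$ satisfies $\HYP(Z)\sub\HYP(Z\oplus X)$.
\end{lemma}
\begin{proof}
There are only countably many formulas to consider. Fix one, $\varphi$, with no solution in $\HYP(Z)$. It suffices to show that the $\Pi^1_1(Z)$ set
\[
P=\{X:\exists Y\in\HYP(Z\oplus X)\ \varphi(Y)\}
\]
is null. If it is not, then by Corollary \ref{cor:closed} it contains a nonempty closed set coded in $\HYP(Z)$. The leftmost point $X$ of this closed set is in $\HYP(Z)$. So $\HYP(Z\oplus X)=\HYP(Z)$, which contradicts $X\in P$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $\M$ be an $\omega$-model closed under hyperarithmetic reduction, let $Z\in\M$, and let $T\in\HYP(Z)$ be a Borel code in the sense of $\M$. Suppose that for almost every $X$, some evaluation map for $X$ in $T$ belongs to $\HYP(Z\oplus X)$. Then $\M$ satisfies that $|T|$ has a regularity approximation.
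\end{lemma}
\begin{proof}
For $i\in\{0,1\}$, let $P_i$ be the set of $X$ that have an evaluation map $f\in\HYP(Z\oplus X)$ with $f(\lambda)=i$. These sets are $\Pi^1_1(Z)$, and their union has measure $1$. Apply Corollary \ref{cor:closed} to each of them with $\varepsilon=2^{-k-1}$ and take complements. This gives open sets $A_k$ and $C_k$, coded in $\HYP(Z)$, with
\[
A_k^c\subseteq P_1,\qquad C_k^c\subseteq P_0,\qquad\mu(A_k\cap C_k)<2^{-k}.
\]
The displayed condition is $\Pi^1_1(Z)$ in $k$ and the two codes. By Theorem \ref{thm:kreisel}, we may take the whole sequence $\langle A_k,C_k\rangle$ to lie in $\HYP(Z)\subseteq\M$.

Let $X\in\M$, so that $\HYP(Z\oplus X)\subseteq\M$. If $X\notin\bigcap_kA_k$, then $X\in P_1$, so $\M$ satisfies $X\in|T|$. If $X\notin\bigcap_kC_k$, then $X\in P_0$. Evaluation maps are unique in $\M$, so $\M$ satisfies $X\notin|T|$.
\end{proof}

\begin{theorem}\label{thm:model}
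There is an $\omega$-model of $\WWKL+\CDM$ in which $\ATR$ fails.
\end{theorem}
\begin{proof}
We define $Z_0=\emptyset$ and $Z_{s+1}=Z_s\oplus X_s$, and let $\M=\bigcup_s\HYP(Z_s)$. At stage $s$ we consider a labeled tree $T_s\in\HYP(Z_s)$. Each $\HYP(Z_s)$ is countable, so by dovetailing we can arrange that every labeled tree in $\M$ is considered at some stage. Using Lemma \ref{lem:beta}, choose $X_s$ so that
\begin{enumerate}
\item[(a)] $\HYP(Z_s)\sub\HYP(Z_s\oplus X_s)$, and
\item[(b)] if this is possible subject to (a), no evaluation map for $X_s$ in $T_s$ belongs to $\HYP(Z_s\oplus X_s)$.
\end{enumerate}
The model $\M$ is closed under hyperarithmetic reduction, so it satisfies $\WWKL$. By (a), we have $\HYP(Z_s)\sub\M$ for all $s$.

An instance of $\ATR$ asks for either a descending sequence or a hierarchy, and both are described arithmetically. Since $\HYP\sub\M$, an instance that has no solution in $\HYP$ has none in $\M$. So $\ATR$ fails in $\M$, by Theorem \ref{thm:hyp}.

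Suppose that $T_s$ is a completely determined Borel code in $\M$. Then $X_s$ has an evaluation map in $\M$, and hence one in $\HYP(Z_{s+1})$. So (b) was not possible. This means that every $X$ satisfying (a), and therefore almost every $X$, has an evaluation map in $\HYP(Z_s\oplus X)$. Lemma \ref{lem:root} now gives a regularity approximation to $|T_s|$.
\end{proof}

Together with Proposition \ref{prop:atr}, this proves Theorem \ref{thm:main}(1).

\begin{remark}
The two lemmas also handle the particular model of \cite{Wes}, where the $X_s$ are the columns of a $\Pi^1_1$-random. In that case $X_s$ avoids all null $\Pi^1_1(Z_s)$ sets \cite{HN}, so (a) holds by the proof of Lemma \ref{lem:beta}. Let $T\in\HYP(Z_s)$ be completely determined in $\M$. Consider the set of $X$ such that every finite variant of $X$ has an evaluation map in $\HYP(Z_s\oplus X)$. It is a $\Pi^1_1(Z_s)$ tail set containing $X_s$, so it has measure $1$, and Lemma \ref{lem:root} applies.
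\end{remark}

\section{$\omega$-models of $\CDM$ contain $\Delta^1_1$-randoms}

Throughout this section, $\M$ is an $\omega$-model of $\WWKL+\CDM$ and $Z\in\M$. By Corollary \ref{cor:aca}, $\M$ satisfies $\ACA$.

Let $L$ be a $Z$-computable linear order with no descending sequence in $\M$, and let $\theta(n,X,Y)$ be an arithmetic formula with parameter $Z$. A set $Y\subseteq L\times\omega$, not necessarily in $\M$, is a \emph{$\theta$-hierarchy for $X$} if
\[
Y_a=\{n:\theta(n,X,Y_{<a})\}\quad\text{for all }a\in L.
\]
We first record that such a recursion unfolds into Borel codes.

\begin{lemma}\label{lem:unfold}
There is a $Z$-computable family $\langle T_{a,n}:a\in L,\ n\in\omega\rangle$ of Borel codes of $\M$ with the following property. If $X\in\M$, $Y$ is a $\theta$-hierarchy for $X$, and $Y_{<a}\in\M$, then $\M$ contains an evaluation map $f$ for $X$ in $T_{a,n}$, and $f(\lambda)=1$ exactly when $(a,n)\in Y$.
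\end{lemma}
\begin{proof}
Write $\theta$ and $\neg\theta$ with negations on atomic formulas only. Each node of $T_{a,n}$ gets a tag $(b,\varphi)$. Here $b\le_La$, and $\varphi$ is a subformula of $\theta$ or $\neg\theta$ with numerals substituted for its free number variables. The root is tagged $(a,\theta(n))$. A node tagged $(b,\varphi)$ is treated as follows.
\begin{enumerate}
\item If $\varphi$ is a disjunction or is existential, the node is a union. Its children are tagged $(b,\psi)$, where $\psi$ ranges over the disjuncts or the numerical instances of $\varphi$. Conjunctions and universal formulas give intersections in the same way.
\item If $\varphi$ is $t\in Y$ or $t\notin Y$, and the value of $t$ is a pair $(c,m)$ with $c<_Lb$, the node is a union with one child. The child is tagged $(c,\theta(m))$ or $(c,\neg\theta(m))$, respectively.
\item If $\varphi$ is any other atomic or negated atomic formula, the node is a leaf. It carries the clopen set $\{X:\varphi(X,\emptyset)\}$.
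\end{enumerate}
Rule (1) simplifies the formula, so an infinite path uses rule (2) infinitely often. Together with $Z$, such a path computes a descending sequence in $L$. Hence $T_{a,n}$ has no path in $\M$.

Given $X$ and $Y$, let $f$ assign to a node tagged $(b,\varphi)$ the truth value of $\varphi(X,Y_{<b})$. This is an evaluation map: it respects (1) and (3) by construction, and it respects (2) because $Y$ is a $\theta$-hierarchy. Its value at the root is the truth value of $\theta(n,X,Y_{<a})$, that is, of $(a,n)\in Y$. Since $\theta$ has only finitely many subformulas, $f$ is arithmetic in $Z\oplus X\oplus Y_{<a}$. So $f\in\M$.
\end{proof}

Now let $I$ be the true well-founded part of $L$, and let $H$ be the jump hierarchy over $Z$ on $I$. Say that $X$ \emph{stops} if, for some $b\in I$, it is not $(Z\oplus H_{<b})$-random.

\begin{proposition}\label{prop:stop}
Suppose that $H_{<a}\in\M$ for every $a\in I$. If either $I=L$ or every $X\in\M$ stops, then $H\in\M$.
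\end{proposition}
\begin{proof}
Let $\theta(n,X,Y)$ be the formula
\[
X\text{ is $(Z\oplus Y)$-random and }n\in(Z\oplus Y)'.
\]
Each $X\in\M$ has a $\theta$-hierarchy $Y^X$ on all of $L$, as follows. If $X$ does not stop, then $I=L$, and we take $Y^X=H$. If $X$ stops, let $b\in I$ be the least witness and take $Y^X=H_{<b}$. Below $b$, the recursion is then just the jump recursion. For every $a\ge_Lb$ we have $Y^X_{<a}=H_{<b}$, so $\theta(n,X,Y^X_{<a})$ fails for all $n$, in agreement with $Y^X_a=\emptyset$.

In both cases $Y^X\subseteq H$, and $Y^X_{<a}\in\M$ for all $a\in L$. By Lemma \ref{lem:unfold}, the codes $T_{a,n}$ are completely determined in $\M$, and there
\[
X\in|T_{a,n}|\iff(a,n)\in Y^X.
\]
If $(a,n)\notin H$, then $|T_{a,n}|$ is empty. If $(a,n)\in H$, then $|T_{a,n}|$ contains every $(Z\oplus H_{<a})$-random $X\in\M$, because such an $X$ is $(Z\oplus H_{<b})$-random for all $b\le_La$. As $Z\oplus H_{<a}\in\M$, the set $|T_{a,n}|$ is then full in $\M$. Lemma \ref{lem:01} gives $H\in\M$.
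\end{proof}

The two alternatives in the proposition yield the two remaining parts of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:closed}
$\HYP(Z)\subseteq\M$.
\end{theorem}
\begin{proof}
By induction on order type, the jump hierarchy over $Z$ on every $Z$-computable well-order belongs to $\M$. The inductive step is Proposition \ref{prop:stop} with $I=L$. Now apply Theorem \ref{thm:kleene}(3).
\end{proof}

\begin{theorem}\label{thm:random}
$\M$ contains a $\Delta^1_1(Z)$-random real.
\end{theorem}
\begin{proof}
Let $E$ be the set of reals that are $Y$-random for all $Y\in\HYP(Z)$. By Corollary \ref{cor:random}, it suffices to show that $E$ meets $\M$. Suppose it does not.

The set $E$ has measure $1$, and it is $\Sigma^1_1(Z)$ by Theorem \ref{thm:kleene}(1). So there is an ill-founded $Z$-computable tree each of whose paths computes a member of $E$. This tree has no path in $\M$. Let $L$ be its Kleene--Brouwer order. Then $L$ is ill-founded and, since $\M$ satisfies $\ACA$, has no descending sequence in $\M$. Define $I$ and $H$ as above.

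By Theorems \ref{thm:closed} and \ref{thm:harrison}, $I$ has order type $\omega_1^Z$. By Theorem \ref{thm:kleene}(3), the sets $Z\oplus H_{<a}$ for $a\in I$ lie in $\HYP(Z)\subseteq\M$, and every member of $\HYP(Z)$ is computable from one of them. Since no $X\in\M$ is in $E$, every $X\in\M$ stops. Proposition \ref{prop:stop} gives $H\in\M$. But then $\WWKL$ provides a $(Z\oplus H)$-random real in $\M$, and this real does not stop, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We also recover the lower bound announced in \cite{Wes}.

\begin{corollary}
Over $\WWKL$, the principle $\CDM$ is strictly stronger than $\LwCA$.
\end{corollary}
\begin{proof}
The implication is Corollary \ref{cor:aca}. The model $\HYP$ satisfies $\WWKL$. It satisfies $\LwCA$ as well, because Theorem \ref{thm:kreisel} collects the evaluation maps of a sequence of completely determined formulas into one set. It contains no $\Delta^1_1$-random, so it does not satisfy $\CDM$, by Theorem \ref{thm:random}.
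\end{proof}

\end{document}
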